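\documentclass{amsart}
\usepackage{amssymb}
\usepackage[centering,margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\HY}{\mathcal{SE}}
\newcommand{\KS}{\mathfrak{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\qi}[1]{\langle #1\rangle}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\mc}{mc}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Proj}{Proj}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
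\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title{Kazhdan--Lusztig Schubert classes as classes of resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Keywords: Schubert calculus, hyperbolic cohomology, Kazhdan--Lusztig basis, resolution of singularities.\\
MSC: 14M15, 14F43, 14E15, 55N22, 20C08}

\begin{document}

\begin{abstract}
We determine when a Kazhdan--Lusztig Schubert class in the equivariant hyperbolic cohomology of $G/B$ is the class of a torus equivariant resolution of the Schubert variety. This happens exactly when the variety is smooth in codimension two, and hence always in the simply laced types. The resolution can then be chosen so that the $\chi_y$-genera of its fibers are the Kazhdan--Lusztig polynomials. In the remaining cases we realize the class up to an explicit term of codimension two.
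\end{abstract}

\maketitle

\section{Introduction}

In the equivariant cohomology and $K$-theory of a flag variety $G/B$, the class of a Schubert variety $X(w)$ can be computed from any resolution of singularities. In a general oriented cohomology theory different resolutions give different classes. For the theory attached to the hyperbolic formal group law, Lenart and Zainoulline \cite{LZ} used the Kazhdan--Lusztig basis of the Hecke algebra to define a class $\KS_w$ for every Weyl group element $w$, called the Kazhdan--Lusztig (KL) Schubert class. The definition is algebraic, and one would like to know when $\KS_w$ is the class of a variety.

The Smoothness Conjecture of \cite{LZ} states that $\KS_w=[X(w)]$ if $X(w)$ is smooth. The main theorem of that paper proves it for products of distinct simple reflections, and for one family of long elements in types $A$ and $C$. More cases were obtained in \cite{LZZ}, and the conjecture was proved by Lenart, Su, Zainoulline and Zhong \cite{LSZZ}. They also identified the KL-Schubert classes of Grassmannians with the classes of Zelevinsky's small resolutions \cite{Ze}. See \cite{LZeZ} for a recent account and further properties of these classes.

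These results do not reach the Schubert varieties that have no small resolution. For such a variety, the decomposition theorem produces summands other than the intersection complex in every resolution. For a Bott--Samelson resolution they all contribute to the class with the same sign, so they cannot cancel.

In this paper we construct resolutions in which they do cancel. We show that $\KS_w$ is the class of a torus equivariant resolution of $X(w)$ if and only if $X(w)$ is smooth in codimension two. The resolution is an isomorphism over the smooth locus, so the statement contains the Smoothness Conjecture. In types $A$, $D$ and $E$ it applies to every $w$.

We use the relation between KL-Schubert classes and motivic Chern classes found in \cite{LSZZ}. The cancellation comes from blowing up families of curves of genus at least two. Adjusting Hodge-theoretic invariants by repeated blow-ups inside exceptional divisors is a technique used by Paulsen and Schreieder \cite{PS}. The main work here is to find centers that are torus invariant and whose classes can be computed exactly.

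\section{Background}

All varieties are complex and quasi-projective. A \emph{resolution} is a projective birational morphism from a smooth variety.

\subsection{KL-Schubert classes}
Let $G$ be a semisimple group with Borel subgroup $B=TU$, opposite unipotent subgroup $U^-$ and Weyl group $W$. The center acts trivially on $G/B$, and we take $G$ adjoint. We write $X_v^\circ=BvB/B$ for a Schubert cell, $X(v)$ for its closure, and $\supp v$ for the set of simple reflections in a reduced word for $v$. Schubert varieties are normal.

Let $R=\Z[t^{\pm1},(t+t^{-1})^{-1}]$, $q=t^{-2}$ and $u=(t+t^{-1})^{-2}=q/(1+q)^2$. As in \cite{LZ}, we denote by $\HY^*$ the oriented cohomology theory \cite{LM} of the formal group law
\[F_h(x,y)=\frac{x+y-xy}{1-uxy}\]
over $R$, and by $\HY_T^*$ its equivariant version \cite{CZZ}. A smooth projective $T$-variety $Y$ with an equivariant map $f\colon Y\to G/B$ has a class $[Y]:=f_!(1)\in\HY_T^*(G/B)$.

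The \emph{Bott--Samelson variety} of a word $\mathbf s=(s_1,\dots,s_l)$ in the simple reflections is
\[\mathrm{BS}(\mathbf s)=\{(g_0B=B,\,g_1B,\dots,g_lB)\::\:g_{j-1}^{-1}g_j\in B\cup Bs_jB\}\,.\]
It is an iterated $\PP^1$-bundle, and maps to $G/B$ by the last coordinate. The equations $g_jB=g_{j-1}B$ define smooth $B$-stable divisors that meet transversally. Their intersections are the Bott--Samelson varieties of the subwords, and we call their union the \emph{boundary}. If $\mathbf s$ is a reduced word for $v$, then $\mathrm{BS}(\mathbf s)$ is a resolution of $X(v)$, and the complement of the boundary is $X_v^\circ$.

Let $\mathcal H$ be the Hecke algebra over $R$, with standard basis $T_v$ and $(T_s+1)(T_s-q)=0$. It acts on $\HY_T^*(G/B)$, with $(1+T_s)/(1+q)$ acting as the push-pull operator of $s$ \cite[Section~3]{LZ}. Applying $T_{v^{-1}}$ to the class of the point $B/B$ defines an $R$-linear map $T_v\mapsto\zeta(T_v)$, which satisfies
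\begin{equation}\label{zeta}
\zeta\bigl((1+T_{s_1})\cdots(1+T_{s_l})\bigr)=(1+q)^l\,[\mathrm{BS}(\mathbf s)]\,.
\end{equation}
In this notation, the KL-Schubert class of \cite{LZ} is
\[\KS_w=(1+q)^{-\ell(w)}\sum_{v\le w}P_{v,w}(q)\,\zeta(T_v)\,,\]
where $P_{v,w}$ are the Kazhdan--Lusztig polynomials \cite{KL1}. Recall that $\deg P_{v,w}<(\ell(w)-\ell(v))/2$ for $v<w$, and that $P_{v,w}=1$ if $v\le w$ and $\ell(w)-\ell(v)\le2$. The classes $\KS_w$ form a basis over $\HY_T^*(\mathrm{pt})$.

Since $F_h$ is defined over $\Z[u]$, the substitution $t\mapsto t^{-1}$ induces an involution of $\HY_T^*(G/B)$ that fixes every class $[Y]$. It also fixes $\KS_w$, by the bar invariance of the Kazhdan--Lusztig basis.

\subsection{Motivic classes}\label{motivic}
For a variety $F$, put
\[E(F)=\sum_{k,p}(-1)^k\dim \mathrm{Gr}^p H^k_c(F,\C)\,q^p\,,\]
where $\mathrm{Gr}$ refers to the Hodge filtration. This is the $\chi_y$-genus at $y=-q$. It is additive and multiplicative, its degree is at most $\dim F$, and its value at $q=1$ is the Euler characteristic. We write $\qi{r}=1+q+\dots+q^{r-1}=E(\PP^{r-1})$.

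The series $\varepsilon(x)=(1+q)(1-e^{-x})/(1-qe^{-x})$ satisfies $F_h(\varepsilon(x),\varepsilon(y))=\varepsilon(x+y)$. It therefore defines a multiplicative transformation, with $c_1\mapsto\varepsilon(c_1)$, from $\HY_T^*$ to completed equivariant cohomology with coefficients in $\Q(t)$. For $G/B$ this map is injective, as one sees by restricting to the fixed points, and we suppress it from the notation. Let $\td_\varepsilon(Y)=\prod x_i/\varepsilon(x_i)$, where the $x_i$ are the Chern roots of the tangent bundle. The Riemann--Roch theorem \cite{LM,Pa} gives
\[[Y]\cdot\td_\varepsilon(G/B)=f_*\td_\varepsilon(Y)=(1+q)^{-\dim Y}f_*\bigl(\ch(\lambda_{-q}\Omega^1_Y)\td(Y)\bigr)\,.\]

Now let $Y$ be any $T$-variety over $G/B$. Its equivariant motivic Chern class $\mathrm{MC}_{-q}(Y)\in K_T(G/B)[q]$ is additive for $T$-stable decompositions, and equals $f_*\lambda_{-q}\Omega_Y^1$ if $Y$ is smooth and projective \cite{BSY,AMSS,FRW}. Hence the class $\mc(Y):=\ch(\mathrm{MC}_{-q}(Y))\td(G/B)/\td_\varepsilon(G/B)$ is additive, and
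\begin{equation}\label{mcsmooth}
\mc(Y)=(1+q)^{\dim Y}[Y]\qquad\text{for $Y$ smooth and projective}\,.
\end{equation}
The same holds without the torus. In particular, the class of a smooth projective variety $Y$ in $\HY^*(\mathrm{pt})$ is $E(Y)/(1+q)^{\dim Y}$.

We also keep track of the fibers $Y_x$ over the points $x\in G/B$, by means of the pair
\[m(Y):=\bigl(\mc(Y),\;x\mapsto E(Y_x)\bigr)\,.\]
If $\mathcal V$ is an equivariant vector bundle of rank $r$ on a smooth projective $Y$, then $m(\PP(\mathcal V))=\qi{r}\,m(Y)$, because the relative $p$-forms have derived direct image $\cO_Y[-p]$ for $0\le p<r$. So, for a smooth $T$-stable center $Y$ of codimension $e$ in a smooth projective variety $Z$, we have
\begin{equation}\label{blowup}
m(\Bl_YZ)=m(Z)+q\qi{e-1}\,m(Y)\,.
\end{equation}

\begin{lem}\label{bundle}
Let $C$ be a smooth projective $T$-variety over $G/B$, let $H$ be a torus, and let $Q\to C$ be a $T$-equivariant principal $H$-bundle. For an $H$-variety $F$ and a $T$-stable locally closed subset $Y\subset C$, we have $m(Q|_Y\times^HF)=E(F)\,m(Y)$.
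\end{lem}

\begin{proof}
By additivity and equivariant resolution, we may replace $Y$ by a smooth projective $T$-variety mapping to $C$. The variety $F$ is a disjoint union of pieces $(H/H')\times F'$ with $H$ acting trivially on $F'$. The factor $F'$ multiplies $m$ by $E(F')$. The bundle with fiber $H/H'\cong\Gm^r$ is a fiber product of $r$ principal $\Gm$-bundles, each of which is a $\PP^1$-bundle with two sections removed. By inclusion-exclusion it multiplies $m$ by $(q-1)^r$.
\end{proof}

The following is a form of the comparison made in \cite{LSZZ}.

\begin{lem}\label{klmot}
The first component of $M_w:=\sum_{v\le w}P_{v,w}\,m(X_v^\circ)$ is $(1+q)^{\ell(w)}\KS_w$.
\end{lem}

\begin{proof}
Let $Z\to G/B$ be $B$-equivariant, with fiber $F_v$ over $vB$. The preimage of $X_v^\circ$ is $X_v^\circ\times F_v$ with the diagonal $T$-action, which is a bundle associated with $G/U\to G/B$. By Lemma~\ref{bundle},
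\begin{equation}\label{cells}
m(Z)=\sum_vE(F_v)\,m(X_v^\circ)\,.
\end{equation}
For $Z=\mathrm{BS}(\mathbf s)$ we have $\sum_vE(F_v)T_v=(1+T_{s_1})\cdots(1+T_{s_l})$ by \cite{De}. These products span $\mathcal H$, so \eqref{zeta} and \eqref{mcsmooth} give $\zeta(T_v)=\mc(X_v^\circ)$.
\end{proof}

\subsection{Slices and functorial resolution}\label{slices}
From now on we fix $w\in W$, and write $X=X(w)$, $d=\ell(w)$ and $c(v)=d-\ell(v)$. For $v\le w$, the \emph{slice}
\[N_v=\{n\in U^-\cap vU^-v^{-1}\::\:nvB\in X\}\]
is a normal affine $T$-variety of dimension $c(v)$, with base point $o=1$. Write $x\in X_v^\circ$ as $\sigma(x)vB$, with $\sigma(x)\in U\cap vU^-v^{-1}$. Then $(x,n)\mapsto\sigma(x)nvB$ is a $T$-equivariant isomorphism \cite[Lemma~A.4]{KL1}
\[X_v^\circ\times N_v\cong O_v:=X\cap vU^-B/B\,.\]
Fix a very ample line bundle $\cL$ on $G/B$. The chart $O_v$ is the nonvanishing locus of an extremal weight section $p_v$ of $\cL$, and it meets only the cells $X_y^\circ$ with $y\ge v$.

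A cocharacter $\lambda$ of $T$ grades $\C[N_v]$ by the rule $\psi(\lambda(z)n)=z^{\deg\psi}\psi(n)$. We call $\lambda$ \emph{contracting} if the ideal of $o$ lies in positive degrees. For example, $\lambda_0=-\sum_s\omega_s^\vee$ is contracting, where the $\omega_s^\vee$ are the fundamental coweights.

We denote by $\Res(Y)\to Y$ the functorial resolution of \cite[Theorem~3.36]{Ko}. It is an isomorphism over the smooth locus and commutes with smooth morphisms. Consequently, algebraic group actions on $Y$ lift to $\Res(Y)$.

\section{Main result}

If $v\le w$ and $c(v)=2$, then $N_v$ is a normal surface. Let $n_v$ be the number of exceptional curves on its minimal resolution. Thus $X(w)$ is smooth in codimension two if and only if all the $n_v$ vanish.

\begin{theo}\label{mainthm}
Let $G$ be of any type, and let $w\in W$.
\begin{enumerate}
\item[{\rm(1)}] There is a $T$-equivariant resolution $f\colon Z\to X(w)$, which is an isomorphism over the smooth locus, such that
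\[[Z]=\KS_w+u\sum_{v\le w,\;c(v)=2}n_v\,\KS_v\qquad\text{in }\HY_T^*(G/B)\,.\]
\item[{\rm(2)}] If $X(w)$ is smooth in codimension two, then this resolution has class $\KS_w$. It can be chosen so that, in addition,
\[E(f^{-1}(x))=P_{v,w}(q)\qquad\text{for all $v\le w$ and all $x\in X_v^\circ$}\,.\]
\item[{\rm(3)}] If $X(w)$ is singular in codimension two, then no resolution of $X(w)$ has class $\KS_w$, even in the non-equivariant theory $\HY^*(G/B)$.
\end{enumerate}
\end{theo}

When $X(w)$ is smooth we have $Z=X(w)$, and we recover the theorem of \cite{LSZZ}.

\begin{cor}\label{ade}
If $G$ is simply laced, then every KL-Schubert class $\KS_w$ is the class of a $T$-equivariant resolution of $X(w)$ whose fibers have the polynomials $P_{v,w}$ as their $\chi_{-q}$-genera.
\end{cor}

\begin{proof}
Since $P_{v,w}=1$ for $c(v)\le2$, the variety $X(w)$ is rationally smooth in codimension two \cite[Theorem~A.2]{KL1}. In the simply laced types, rationally smooth points are smooth by Peterson's theorem \cite{CK}.
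\end{proof}

A resolution is \emph{small} if, for every $r>0$, the locus where the fibers have dimension at least $r$ has codimension greater than $2r$. The next statement explains why the usual constructions do not give Theorem~\ref{mainthm}. Its first part is the expected extension of the result of \cite{LSZZ} on Zelevinsky's resolutions.

\begin{prop}\label{small}
Let $Z\to X(w)$ be a resolution.
\begin{enumerate}
\item[{\rm(1)}] If it is small, then it is $B$-equivariant and $[Z]=\KS_w$.
\item[{\rm(2)}] If $[Z]=\KS_w$ in $\HY^*(G/B)$ and $Z$ has no rational cohomology of odd degree, then the resolution is small.
\end{enumerate}
\end{prop}

In particular, a $T$-equivariant resolution with finitely many fixed points has class $\KS_w$ if and only if it is small.

\begin{example}
In type $C_2$, with the notation of \cite{LZ}, let $w=s_1s_0s_1$. The slice at $s_1$ is a quadratic cone, so $n_{s_1}=1$. The Bott--Samelson resolution has the class $\KS_w+u\KS_{s_1}$ of Theorem~\ref{mainthm}~(1), and no resolution has class $\KS_w$.
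\end{example}

\begin{example}\label{d4}
The torus cannot be replaced by $B$ in Corollary~\ref{ade}. In type $D_4$, with central node $2$, let $v=s_1s_3s_4$ and $w=vs_2v$. The slice $N_v$ is the affine cone over the Segre embedding of $(\PP^1)^3$, and $P_{v,w}=1+2q$. It is a Gorenstein toric variety for $T$.

Suppose that a $B$-equivariant resolution has class $\KS_w$. By \eqref{cells} and Lemma~\ref{klmot}, its fiber over $vB$ has Euler characteristic $3$. So it restricts to a toric resolution of $N_v$ with three fixed points. However, the total space of $\cO(-1,-1)^{\oplus2}$ over $\PP^1\times\PP^1$ is a crepant resolution of $N_v$ with four fixed points. The part of the cone of $N_v$ of height at most one therefore has normalized volume $4$, and a unimodular cone covers volume at most $1$ of it. This is a contradiction. By Proposition~\ref{small}, $X(w)$ has no small resolution either.
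\end{example}

\section{Proofs}

Let $\cP_n$ be the group of polynomials $r\in\Z[q]$ with $q^nr(q^{-1})=r(q)$; it is zero for $n<0$. The elements of $\cP_n$ of degree less than $n$ form the subgroup $q\cP_{n-2}$, and a nonzero element of $\cP_n$ has degree at least $n/2$.

\begin{lem}\label{pal}
{\rm(1)} Let $Z\to X$ be a $B$-equivariant resolution with fibers $F_v$. Define $a_v\in\Z[q]$, for $v<w$, by
\begin{equation}\label{av}
E(F_v)=P_{v,w}+\sum_{v\le y<w}a_yP_{v,y}\,.
\end{equation}
Then $m(Z)=M_w+\sum_{v<w}a_vM_v$ and $a_v\in q\cP_{c(v)-2}$.

{\rm(2)} Let $Z$, $Z'$ and $C$ be smooth projective $T$-varieties over $G/B$, where $\dim Z=\dim Z'=d$ and $C$ is an iterated $\PP^1$-bundle of dimension $d-c$. If $m(Z')-m(Z)=r\,m(C)$ with $r\in\Z[q]$ and $\deg r<c$, then $r\in q\cP_{c-2}$.
\end{lem}

\begin{proof}
The formula in (1) is \eqref{cells}. Since $\dim F_v<c(v)$, descending induction gives $\deg a_v<c(v)$. By Lemma~\ref{klmot}, the coefficient of $\KS_v$ in $[Z]$ is $a_v/(1+q)^{c(v)}$. It is invariant under $t\mapsto t^{-1}$, which means that $a_v\in\cP_{c(v)}$. In (2) we have $[Z']-[Z]=r(1+q)^{-c}[C]$. The class $[C]$ is nonzero, because it pushes forward to $1\in\HY^*(\mathrm{pt})$, and the same argument applies.
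\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{small}}]
(1) A small resolution $f$ has no exceptional divisors. Hence it has a relatively ample divisor $-\Theta$, where $\Theta$ is an effective combination of the strict transforms of the Schubert divisors. For large $k$, the variety $Z$ is the blow-up of the $B$-stable ideal $f_*\cO(-k\Theta)=\cO_X(-kf_*\Theta)$, so $B$ acts on it. Suppose that $a_y=0$ for $v<y<w$. Then $a_v=E(F_v)-P_{v,w}$ has degree less than $c(v)/2$ and lies in $\cP_{c(v)}$. So $a_v=0$, and by induction $[Z]=\KS_w$.

(2) Push forward to a point and put $q=1$. This gives $\dim H^*(Z)=\sum_vP_{v,w}(1)$, which is $\dim IH^*(X)$ by \cite{KL2}. By the decomposition theorem \cite{BBD}, we have $Rf_*\Q[d]=IC_X\oplus\mathcal K$, where $\mathcal K$ is a sum of shifted simple perverse sheaves. Hence $H^*(X,\mathcal K)=0$.

Suppose that $f$ is not small. In a stratification of $f$, choose a non-open stratum $Y$ of largest dimension whose fibers have dimension $e\ge\frac12\operatorname{codim}Y$. Near $Y$, the complex $\mathcal K$ is supported on $Y$. The stalks of $IC_X$ along $Y$ vanish in degree $2e-d\ge-\dim Y$, so the local system $R^{2e}f_*\Q|_Y$ comes from $\mathcal K$. Its monodromy permutes the top-dimensional components of a fiber, so it has a trivial summand. Thus a shift of $IC_{\overline Y}$ is a summand of $\mathcal K$. This is impossible, since $IH^*(\overline Y)\ne0$.
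\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{mainthm} (3)}]
Suppose that $d\ge2$ and that $f\colon Z\to X$ has class $\KS_w$ in $\HY^*(G/B)$. Let $\Lambda$ be the intersection of $d-2$ general members of $|\cL|$, and let $Y_\Lambda$ be its preimage in a given variety $Y$ over $G/B$. The pushforward of $c_1(\cL)^{d-2}\mc(Y)$ to a point is $(1+q)^{d-2}E(Y_\Lambda)$. Indeed, for $Y$ smooth and projective this follows from Bertini's theorem and \eqref{mcsmooth}, and the general case follows by additivity. Since $\Lambda$ misses the cells with $c(v)>2$, and $P_{v,w}=1$ for the other cells, Lemma~\ref{klmot} gives $E(Z_\Lambda)=E(X_\Lambda)$.

As $X$ is normal, $f$ is an isomorphism over a neighborhood of all but finitely many points of $X_\Lambda$. The fibers $F$ over the remaining points are connected curves, and $\sum_F(E(F)-1)=0$. If $F$ has $b$ components, whose geometric genera add up to $g$, then
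\[E(F)-1=-(g+h)+(b-g)q\,,\]
where $h\ge0$ is the first Betti number of the dual graph. The constant terms force $g=0$ for every $F$. The coefficients of $q$ then show that there is no such $F$. So $\Lambda$ misses the singular locus of $X$, which therefore has codimension at least three.
\end{proof}

We now turn to the construction of $Z$. Fix a reduced word $\mathbf s=(s_1,\dots,s_d)$ for $w$. Let $X^1\subset X$ be the open set over which the fibers of $\mathrm{BS}(\mathbf s)$ have dimension at most one, and let $X^g$ be the union of $X^1$ with the smooth locus $X^{\rm sm}$. This is a $B$-stable open set containing all cells with $c(v)\le2$.

Over $X^g$ we use a minimal model (Lemma~\ref{good}). On the slices at the other cells we find curves of genus at least two (Lemma~\ref{curves}). We then spread these curves into constant families over Bott--Samelson varieties (Lemmas~\ref{insert} and~\ref{twist}), and use the families to correct the class (Lemma~\ref{correct}).

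\begin{lem}\label{good}
There is a $B$-stable closed subscheme $V\subset X^g$ such that $\Bl_VX^g\to X^g$ is a resolution which is an isomorphism over $X^{\rm sm}$, has fibers of dimension at most one, and has relatively nef canonical class.
\end{lem}

\begin{proof}
Start from the Bott--Samelson resolution of $X^1$. If its canonical class is not relatively nef, contract a $K$-negative extremal ray over $X^1$ \cite[Theorem~3.25]{KM}. By Ando's theorem \cite[Theorem~4.1]{AW}, a birational $K$-negative contraction of a smooth variety with fibers of dimension at most one has smooth target. The action of the connected group $B$ descends to the target by Blanchard's lemma \cite[Proposition~4.2.1]{BSU}. Each contraction lowers the relative Picard number. So we reach a $B$-equivariant resolution $f^1\colon Z^1\to X^1$ with relatively nef canonical class and fibers of dimension at most one.

Over $X^1\cap X^{\rm sm}$, the relative canonical divisor is effective, and its support is the exceptional locus. It vanishes by the negativity lemma \cite[Lemma~3.39]{KM}, so $f^1$ is an isomorphism there.

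Since $Z^1$ contains the affine space $X_w^\circ$, it has a relatively ample divisor $-\Theta$ supported off $X_w^\circ$, and such a divisor is $B$-stable. Adding a multiple of the divisor of $p_w$, we may assume that $\Theta$ is effective. Then $Z^1$ is the blow-up of the $B$-stable ideal $f^1_*\cO(-k\Theta)$ for large $k$. On $X^1\cap X^{\rm sm}$ this ideal defines a Cartier divisor, which we extend to $X^{\rm sm}$ by taking its closure.
\end{proof}

Let $T(v)\subset T$ be the common kernel of the simple roots $\alpha_s$ with $s\in\supp v$. It is a subtorus, because $G$ is adjoint.

\begin{lem}\label{curves}
Let $v\le w$ with $vB\notin X^1$, and put $N=N_v$ and $A=\C[N]$. There are a contracting cocharacter $\lambda$ and a $T$-stable ideal $I\subset A$, cosupported at $o$, with the following property. Let $H=T(v)\lambda(\Gm)$, and let $\widetilde N\to N$ be a $T$-equivariant resolution. Then the fiber of $\Res(\Bl_I\widetilde N)$ over $o$ contains infinitely many irreducible curves of geometric genus at least two that are pointwise fixed by $H$.
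\end{lem}

\begin{proof}
Put $c=c(v)$ and $K=\supp w\setminus\supp v$. We first find $\lambda$ such that the $H$-orbits on $N$ have dimension at most $c-2$. The orbits of $T(v)$ have dimension at most $|K|$, since $T(w)$ acts trivially on $X$.

Decompose $\mathrm{BS}(\mathbf s)$ according to the cells $X^\circ_{x_j}$ containing the points $g_jB$, so that $x_0=1$ and $x_j\in\{x_{j-1},x_{j-1}s_j\}$. Call $j$ an \emph{ascent} if $x_js_j>x_j$. Given $g_{j-1}B$, the point $g_jB$ is determined at an ascent, and runs over an affine line otherwise. Hence a piece with $x_d=v$ meets the fiber over $vB$ in dimension $c$ minus the number of ascents. By hypothesis, we can fix a piece for which this dimension is at least two.

If $j$ is the last occurrence of a letter $s\in K$, then $s\notin\supp x_j$, so $j$ is an ascent. Therefore $c-|K|\ge2$. If $c-|K|\ge3$, we take $\lambda=\lambda_0$.

Suppose that $c-|K|=2$. Then no $j$ with $s_j\in\supp v$ is an ascent. We claim that every $y\le w$ with $\supp y\subset\supp v$ satisfies $y\le v$. Choose a subword of $\mathbf s$ that is a reduced word for $y$, and let $y_j$ be the product of its letters in positions at most $j$. We show by induction that $y_j\le x_j$. If $s_j\in\supp v$, then $x_j$ is the larger of $x_{j-1}$ and $x_{j-1}s_j$. If $s_j\in K$, then $y_j=y_{j-1}$ is the smaller of $y_{j-1}$ and $y_{j-1}s_j$. In both cases the lifting property of the Bruhat order gives $y_j\le x_j$, and the claim follows.

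Now take $\lambda=-\sum_{s\notin\supp v}\omega_s^\vee$, so that $H=T(v)$. It grades $A$ in nonnegative degrees. A point $n\in N$ fixed by $\lambda$ lies in the Levi subgroup of $\supp v$. By the claim, $nvB\in X(v)\cap U^-vB/B=\{vB\}$. So $o$ is the only fixed point, and $\lambda$ is contracting.

In both cases, $\C(N)^H$ has transcendence degree at least two. Invariant rational functions are quotients of $H$-eigenfunctions of the same weight. Hence there is an $H$-weight space $A_\chi$ such that the image of the rational map $N\dashrightarrow\PP(A_\chi^*)$ has dimension at least two. Let $e>0$ be the $\lambda$-degree of $A_\chi$, and put $I=A_\chi+A_{>e}$. Taking the component of degree $ke$ of $I^k$ gives a surjection of graded rings $\bigoplus_kI^k\to\bigoplus_k(A_\chi)^k$. So the fiber of $\Bl_IN$ over $o$ contains $\Proj\bigoplus_k(A_\chi)^k$, which has dimension at least two and is pointwise fixed by $H$.

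The map $\Res(\Bl_I\widetilde N)\to\Bl_IN$ is proper and surjective. By Borel's fixed point theorem, the $H$-fixed locus over $o$ in its source contains a projective surface. The images of general sufficiently ample curves on a resolution of this surface are the required curves.
\end{proof}

We need twisted products, which we describe by divisors with cocharacter coefficients, as in the theory of torus actions \cite{AH}. Let $C$ be a smooth $T$-variety, and let $\bD=\sum\nu_D\otimes D$ be a finite sum, where the $D$ are $T$-stable prime divisors and the $\nu_D$ are cocharacters of $T$. For a $T$-variety $N$, we define a birational model $N_\bD\to C$ of $C\times N$. Over an open set $C'$ on which each $D$ has an equation $f_D$, it is $C'\times N$, with coordinates $(x,n')$ related to the original coordinates $(x,n)$ by
\[n=\prod_D\nu_D(f_D(x))\cdot n'\,.\]
The diagonal action of $T$ extends to $N_\bD$, which is the bundle with fiber $N$ associated with a $T$-equivariant principal $T$-bundle on $C$.

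Let $X(v_1),\dots,X(v_r)$ be the irreducible components of $X\setminus X^g$. Write $N_i$, $O_i$ and $p_i$ for the slice, chart and section attached to $v_i$. Let $\pi_i\colon C_i\to X(v_i)$ be a Bott--Samelson resolution, with boundary $\partial C_i$. For an integer $k$, put
\[\widehat O_i=(N_i)_{k\lambda_0\otimes\partial C_i}\,.\]
The part of $\widehat O_i$ over $C_i\setminus\partial C_i$ is $X_{v_i}^\circ\times N_i=O_i$.

\begin{lem}\label{insert}
For large $k$, there is a $B$-equivariant blow-up $X'\to X$, which is an isomorphism outside $\Sigma=\bigcup_i\pi_i(\partial C_i)$, such that each inclusion $O_i\subset X$ extends to an open immersion $\widehat O_i\to X'$. The fiber of $\widehat O_i$ over $x\in\partial C_i$ is mapped to the point $\pi_i(x)\in X$.
\end{lem}

\begin{proof}
In this proof degrees refer to $\lambda_0$, and $f$ is a local equation of $\partial C_i$. A regular function on $O_i$ that vanishes on $X_{v_i}^\circ\times\{o\}$ is a finite sum of terms
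\[\varphi(x)\psi(n)=\varphi(x)f(x)^{k\deg\psi}\psi(n')\,,\qquad\deg\psi>0\,.\]
For large $k$, it is therefore regular on $\widehat O_i$ and vanishes on $\widehat O_i\setminus O_i$.

We use this twice. First, the inclusion of $O_i$ is the map $(x,n)\mapsto\bigl(\sigma(x)n\sigma(x)^{-1}\bigr)\cdot\pi_i(x)$. Apply the observation to the entries of $\sigma(x)n\sigma(x)^{-1}-1$ in a faithful representation of $G$. It follows that the inclusion extends to a morphism $\widehat O_i\to X$, with the stated behavior over $\partial C_i$. Second, for $j\ne i$ we have $v_j\not\le v_i$, so $p_j$ vanishes on $X(v_i)$. Hence
\begin{equation}\label{ratio}
p_j/p_i\text{ is regular on $\widehat O_i$ and vanishes on $\widehat O_i\setminus O_i$}\,.
\end{equation}

Next we show that, for large $k$, the vector fields given by $\operatorname{Lie}B$ are regular on $\widehat O_i$ and tangent to each component of $\widehat O_i\setminus O_i$. This is clear for $\operatorname{Lie}T$. Let $\xi$ be the vector field of a positive root vector. As a derivation of $\C[X_{v_i}^\circ]\otimes\C[N_i]$, it is homogeneous of positive degree, while $\C[X_{v_i}^\circ]$ lies in nonpositive degrees. So
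\[\xi=\xi_C+\sum_a\psi_a\partial_a+\sum_b\varphi_b\eta_b\,.\]
Here $\xi_C$ comes from the action of $B$ on $C_i$. The $\partial_a$ and $\varphi_b$ are vector fields and functions on $X_{v_i}^\circ$. The $\psi_a$ and $\eta_b$ are homogeneous elements and derivations of $\C[N_i]$, all of positive degree. If $\mathcal E$ denotes the Euler derivation of $\C[N_i]$, then in the coordinates $(x,n')$ we get
\[\xi=\xi_C-k\frac{\xi_Cf}{f}\mathcal E+\sum_af^{k\deg\psi_a}\psi_a\Bigl(\partial_a-k\frac{\partial_af}{f}\mathcal E\Bigr)+\sum_bf^{k\deg\eta_b}\varphi_b\eta_b\,.\]
The field $\xi_C$ is tangent to each component of $\partial C_i$, and for large $k$ the two sums are regular and divisible by $f$. This proves the assertion. We now fix $k$.

The variety $\widehat O_i$ is affine over $C_i$. So it has an immersion into a projective space given by sections $\theta_{i0},\theta_{i1},\dots$ of the pullback of an ample line bundle on $C_i$. We may take for $\theta_{i0}$ the pullback of a $B$-eigensection, which does not vanish on $O_i$. Then the functions $\varphi_{il}=\theta_{il}/\theta_{i0}$ are regular on $O_i$. Choose $M_0$ such that all $p_i^{M_0}\varphi_{il}$ extend to sections of $\cL^{M_0}$ on $X$. For $M\ge M_0$, let $I_0\subset\cO_X$ be the base ideal of all the sections $p_i^M\varphi_{il}$.

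On $\widehat O_i$, the sections with first index $i$ generate an invertible ideal $\mathcal I_i$, cosupported on $\widehat O_i\setminus O_i$. For $j\ne i$, the quotient
\[\frac{p_j^M\varphi_{jl}}{p_i^M}=\Bigl(\frac{p_j}{p_i}\Bigr)^{M-M_0}\,\frac{p_j^{M_0}\varphi_{jl}}{p_i^{M_0}}\]
is regular on $\widehat O_i$ for large $M$, by \eqref{ratio}, since the last factor is regular on $O_i$. Hence $I_0\cO_{\widehat O_i}=\mathcal I_i$ for all $i$. This remains true if we add to $I_0$ a high power of the ideal of $\Sigma$.

Let $J$ be the smallest ideal that contains this sum and is stable under $\operatorname{Lie}B$. It is $B$-stable and cosupported in $\Sigma$. Since $\widehat O_i$ is normal, $\mathcal I_i$ is a product of powers of the ideals of the components of $\widehat O_i\setminus O_i$. So $\mathcal I_i$ is stable under $\operatorname{Lie}B$, and we still have $J\cO_{\widehat O_i}=\mathcal I_i$.

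Put $X'=\Bl_JX$. The morphism $\widehat O_i\to X$ lifts to $X'$. The sections $p_i^M\varphi_{il}$ generate $J\cO_{X'}\otimes\cL^M$ on a neighborhood of the image. They define a map from this neighborhood to projective space, whose composite with $\widehat O_i\to X'$ is the immersion chosen above. So $\widehat O_i\to X'$ is an immersion. It is open because it is birational.
\end{proof}

Call a $T$-equivariant projective birational morphism $X'\to X$ \emph{admissible} if it is an isomorphism over $X^g$ and, for each $i$, the birational map $(N_i)_{\bD_i}\dashrightarrow X'$ is an open immersion. Here $\bD_i$ is part of the data, and is required to be $k\lambda_0\otimes\partial C_i$ plus a sum of terms $\nu\otimes D$ with $\nu$ contracting. For such an $X'$, let $V'$ be the schematic closure in $X'$ of the subscheme $V$ of Lemma~\ref{good}, and put
\[Z(X')=\Res(\Bl_{V'}X')\,.\]
This is a $T$-equivariant resolution of $X$ which agrees with $\Bl_VX^g$ over $X^g$.

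The map $(N_i)_{\bD_i}\to X$ factors through $\widehat O_i$, and it sends the fibers over the support of $\bD_i$ into $X(v_i)$. This has two consequences.
\begin{enumerate}
\item[(a)] The zero section $C_i\subset(N_i)_{\bD_i}$, given by $n'=o$, is closed in $X'$ and is disjoint from $(N_j)_{\bD_j}$ for $j\ne i$. Indeed, the image in $X$ of the latter open set misses $X_{v_i}^\circ$.
\item[(b)] Over $(N_i)_{\bD_i}$, the variety $Z(X')$ is $(\widetilde N_i)_{\bD_i}$, for a $T$-equivariant resolution $\widetilde N_i$ of $N_i$. Indeed, $O_i\cap X^g=X_{v_i}^\circ\times(N_i\setminus\{o\})$, and by $B$-invariance $V\cap O_i=X_{v_i}^\circ\times V_i^\circ$ for some $V_i^\circ$. If $V_i$ is the closure of $V_i^\circ$ in $N_i$, then $V'$ restricts to $(V_i)_{\bD_i}$. By functoriality, we can take $\widetilde N_i=\Res(\Bl_{V_i}N_i)$.
\end{enumerate}

\begin{lem}\label{twist}
Let $X'$ be admissible, let $D\subset C_i$ be a smooth $T$-stable prime divisor, and let $\nu$ be contracting for $N_i$. There is an admissible $X''$, with $\bD_i$ replaced by $\bD_i+\nu\otimes D$ and the other $\bD_j$ unchanged, such that
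\[m(Z(X''))-m(Z(X'))=r\,m(D)\,,\qquad r\in\Z[q]\,,\quad\deg r<d-\dim D\,.\]
\end{lem}

\begin{proof}
Grade $\C[\Aff^1\times N_i]=\C[z]\otimes\C[N_i]$ by $\nu$ on the second factor and by $\deg z=1$. Choose homogeneous generators $\psi$ of $\C[N_i]$, and an integer $M$ at least as large as their degrees. Let $\mathcal X$ be the blow-up of $\Aff^1\times N_i$ along the ideal spanned by the homogeneous elements of degree at least $M$. This ideal is stable under $\Gm\times T$ and is cosupported at $(0,o)$. The chart of $\mathcal X$ on which $z^M$ generates it has coordinate ring generated by $z$ and the $\psi/z^{\deg\psi}$. So this chart is $\Aff^1\times N_i$, mapping down by $(z,n)\mapsto(z,\nu(z)n)$.

Cover $D$ by open sets $C'\subset C_i$ which trivialize $(N_i)_{\bD_i}$, and on which $D$ is defined by a smooth function $f\colon C'\to\Aff^1$. On overlaps, the smooth maps
\[(f,\mathrm{id})\colon C'\times N_i\longrightarrow\Aff^1\times N_i\]
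differ by functions with values in $\Gm\times T$, and the action of $T$ changes them in the same way. So the pullbacks of our ideal glue to a $T$-stable ideal on $X'$, cosupported on the copy of $D$ in the zero section. Let $X''$ be its blow-up. The charts just described glue to $(N_i)_{\bD_i+\nu\otimes D}$, and $X''$ is admissible by (a).

Let $\mathcal V$ be the closure of $\Gm\times V_i$ in $\mathcal X$, and let $\mathcal Z=\Res(\Bl_{\mathcal V}\mathcal X)$. Since $\mathcal V$ is flat over $\Aff^1$, its pullback to $C'\times_{\Aff^1}\mathcal X$ is the closure of $V$ there. By functoriality, $Z(X'')$ is $C'\times_{\Aff^1}\mathcal Z$ over $C'\times N_i$. Thus the preimage of $D$ in $Z(X'')$ is associated with a $T$-equivariant principal $(\Gm\times T)$-bundle on $D$, and its fiber is the fiber $F''$ of $\mathcal Z$ over $(0,o)$.

By (b), the preimage of $D$ in $Z(X')$ is a bundle of the same kind, whose fiber is the fiber $F'$ of $\widetilde N_i$ over $o$. The two resolutions agree away from these preimages. Lemma~\ref{bundle} gives the formula with $r=E(F'')-E(F')$. Both fibers have dimension at most $c(v_i)=d-\dim D-1$.
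\end{proof}

Call a smooth closed $T$-stable subvariety of a smooth $T$-variety \emph{flagged} if its normal bundle $\cN$ has a filtration $\cN_1\subset\cN_2\subset\dots\subset\cN$ by equivariant subbundles of ranks $1,2,\dots$. A flagged subvariety of a flagged subvariety is flagged.

\begin{lem}\label{correct}
Let $Z$ and $C$ be smooth projective $T$-varieties over $G/B$, with $n:=\dim Z-\dim C-2\ge1$. Let $\Gamma$ be a smooth projective curve of genus $g\ge2$ with trivial $T$-action. Suppose that $C\times\Gamma$ is a flagged subvariety of $Z$, mapping to $G/B$ through $C$. Then, for every $r\in\cP_n$, there is a sequence $Z'\to Z$ of blow-ups with smooth $T$-stable centers over $C\times\Gamma$ such that
\[m(Z')=m(Z)+q\,r\,m(C)\,.\]
\end{lem}

\begin{proof}
If we blow up a flagged subvariety $Y$ of codimension at least two, then the subvarieties $\PP(\cN_j)$ of the exceptional divisor are flagged, and $\PP(\cN_1)$ is flagged in $\PP(\cN_j)$. In particular, $\PP(\cN_1)$ is a new flagged copy of $Y$. So we can repeat the blow-up of $Y$ any number of times and still have a copy of $Y$.

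Put $b_j=\qi{n+1-j}(1+q)^j\in\cP_n$ for $0\le j\le n$. We pass through the following centers, and use \eqref{blowup} to compute their contributions.

Start with $Y_1=C\times\Gamma$. For $1\le j<n$, blow up $Y_j$ and let $Y_{j+1}=\PP(\cN_2)$. Since $E(\Gamma)=(1-g)(1+q)$, each blow-up of $Y_j$, for $1\le j\le n$, adds $(1-g)\,q\,b_j\,m(C)$.

Next, go down from $Y_n$ to a copy of $Y_1$ by the sections, and then to $Y_0'=C\times\{\mathrm{pt}\}$. Build $Y_1',\dots,Y_n'$ from it in the same way. Each blow-up of $Y_j'$, for $0\le j\le n$, adds $q\,b_j\,m(C)$.

If $n$ is even, go down to a copy of $C$ once more, blow it up, and take the $\PP^2$-bundle $\PP(\cN_3)$. Blow up a flagged section of it, and then a flagged section of its strict transform, which we find in the exceptional divisor. The final strict transform $Y''$ is flagged, because each step twists the pulled back normal bundle by a line bundle. We have $m(Y'')=(1+3q+q^2)\,m(C)$. So each blow-up of $Y''$ adds $q\,b\,m(C)$, where $b=\qi{n-1}(1+3q+q^2)$.

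The blow-ups needed to pass through these centers add a fixed element of $q\cP_n\,m(C)$, and each center can be blown up any number of extra times. It therefore suffices to show that $\cP_n$ is generated as a monoid by the $b_j$ for $j\ge0$, the $(1-g)b_j$ for $j\ge1$, and $b$ if $n$ is even.

The elements $b_0,\dots,b_n$ generate $\cP_n$ as a group, for every $n\ge0$. Indeed, $b_0$ has constant term $1$, and the differences $b_{j+1}-b_j=q\qi{n-1-j}(1+q)^j$ generate $q\cP_{n-2}$ by induction. Applying this to $n-1$, we see that $b_1,\dots,b_n$ generate the group $(1+q)\cP_{n-1}$. Since $1-g<0$, our monoid contains this group, which is the kernel of evaluation at $q=-1$ on $\cP_n$. For $n$ odd, the kernel is all of $\cP_n$. For $n$ even, we conclude by noting that $b_0(-1)=1$ and $b(-1)=-1$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{mainthm} (1)} and {\rm(2)}]
Put $M^*=M_w+q\sum_{c(v)=2}n_vM_v$. We construct a $T$-equivariant resolution $Z$ which agrees with $\Bl_VX^g$ over $X^g$ and satisfies $m(Z)=M^*$. By \eqref{mcsmooth} and Lemma~\ref{klmot}, the first component of this identity gives (1). When all $n_v$ vanish, the second component gives the formula in (2).

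\smallskip\noindent\emph{Step 1: divisors on $C_i$.}
Let $(s_1',\dots,s_l')$ be the reduced word that defines $C_i$. The open cell has the usual coordinates $z_1,\dots,z_l$, in which $g_j=g_{j-1}\exp(z_je_j)s_j'$ for a root vector $e_j$ of $\alpha_{s_j'}$. The torus scales $z_j$ by the root $\beta_j=s_1'\cdots s_{j-1}'\alpha_{s_j'}$.

Suppose that $j$ is the first occurrence of a letter $s$, and let $L$ be the Levi subgroup of the preceding letters. The map $hB\mapsto hsB$, for $h\in L$, is well defined because $s^{-1}(B\cap L)s\subset B$. It gives a $T$-equivariant section of the $j$th $\PP^1$-bundle. The preimage $D_s\subset C_i$ of this section is an iterated $\PP^1$-bundle, and it is the closure of $\{z_j=0\}$.

Put $\Delta_i=\partial C_i+\sum_{s\in\supp v_i}D_s$. The roots $\beta_j$ at the first occurrences are unitriangular in the simple roots, so they form a basis of the character group of $T/T(v_i)$. The corresponding $z_j$ define an equivariant map $C_i\setminus\Delta_i\to T/T(v_i)$. Composing with a splitting of $T\to T/T(v_i)$, we get a morphism $\phi_i\colon C_i\setminus\Delta_i\to T$ such that
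\begin{equation}\label{phi}
\phi_i(hx)^{-1}\,h\,\phi_i(x)\in T(v_i)\qquad\text{for }h\in T\,.
\end{equation}

Let $\mathcal Y_i$ be the finite set consisting of the $D_s$ and of the Bott--Samelson subvarieties of $C_i$, including $C_i$ itself. Each $Y\in\mathcal Y_i$ is flagged in $C_i$, and $d-\dim Y\ge c(v_i)\ge3$. Define the group
\[\mathcal A=\sum_i\sum_{Y\in\mathcal Y_i}q\,\cP_{d-\dim Y-2}\;m(Y)\,.\]

\smallskip\noindent\emph{Step 2: a first resolution.}
Let $X'$ be given by Lemma~\ref{insert}. Then $Z(X')$ is $B$-equivariant, and we compute its coefficients $a_v$ from Lemma~\ref{pal}~(1). If $c(v)=1$, then $a_v=0$. If $c(v)=2$, then by Lemma~\ref{good} the resolution restricts to the minimal resolution of $N_v$. Here $E(F_v)=1+a_v$ with $a_v\in q\Z$, so the formula for curves in the proof of part (3) gives $a_v=n_vq$.

If $c(v)\ge3$ and $X_v^\circ\subset X^g$, then $a_v=0$ by descending induction. Indeed, \eqref{av} gives
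\[a_v=E(F_v)-P_{v,w}-q\sum_{y>v,\;c(y)=2}n_yP_{v,y}\,.\]
Since $\dim F_v\le1$, this element of $\cP_{c(v)}$ has degree less than $c(v)/2$.

Every remaining $v$ lies below some $v_i$. For each $y\le v_i$, choose a Bott--Samelson resolution $Y_y\in\mathcal Y_i$ of $X(y)$. Apply Lemma~\ref{pal}~(1) to these resolutions and invert the unitriangular system. We get $M_v\in\sum_{y\le v}\cP_{\ell(v)-\ell(y)}\,m(Y_y)$, and hence $a_vM_v\in\mathcal A$. Thus
\begin{equation}\label{error}
m(Z)-M^*\in\mathcal A
\end{equation}
holds for $Z=Z(X')$.

\smallskip\noindent\emph{Step 3: reducing the structure group.}
Let $\lambda_i$, $H_i$ and $I_i$ be given by Lemma~\ref{curves} for $v_i$. The map $\phi_i$ has a divisor $\operatorname{div}\phi_i$ with cocharacter coefficients, supported on $\Delta_i$. Put
\[\bD_i=\operatorname{div}\phi_i+k'\lambda_i\otimes\Delta_i\,.\]
For large $k'$, the coefficient of every component of $\Delta_i$ in $\bD_i-k\lambda_0\otimes\partial C_i$ is contracting. Applying Lemma~\ref{twist} once for each component, we obtain an admissible $X''$ with these $\bD_i$. By Lemma~\ref{pal}~(2), the relation \eqref{error} holds for $Z=Z(X'')$.

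If $f$ is a local equation of $\Delta_i$, we may trivialize $(\widetilde N_i)_{\bD_i}$ by the coordinates $n=\phi_i(x)\lambda_i(f(x))^{k'}n'$. The transition functions then have values in $\lambda_i(\Gm)$. By \eqref{phi}, the action of $T$ on the coordinate $n'$ is given by functions with values in $H_i$. Hence
\[(\widetilde N_i)_{\bD_i}=Q_i\times^{H_i}\widetilde N_i\]
for a $T$-equivariant principal $H_i$-bundle $Q_i\to C_i$.

\smallskip\noindent\emph{Step 4: constant families of curves.}
By Lemma~\ref{curves}, we can choose distinct curves of geometric genus at least two in $\Res(\Bl_{I_i}\widetilde N_i)$, one for each $Y\in\mathcal Y_i$, which lie over $o$ and are pointwise fixed by $H_i$. Blow up points of these curves until their strict transforms $\Gamma_Y$ are smooth and disjoint. This gives an $H_i$-equivariant resolution $\widetilde N_i'$ of $N_i$.

Perform the corresponding operations on $Z(X'')$: blow up the ideal associated with $I_i$, apply $\Res$, and blow up the sections given by the chosen fixed points. By (a), they take place over the disjoint closed subsets $C_i$ of $X''$. We obtain a $T$-equivariant resolution $Z$ of $X$ in which $Q_i\times^{H_i}\widetilde N_i$ is replaced by $Q_i\times^{H_i}\widetilde N_i'$. By Lemma~\ref{bundle}, each replacement changes $m$ by $m(C_i)$ times a polynomial of degree less than $c(v_i)$. So \eqref{error} still holds, by Lemma~\ref{pal}~(2).

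The variety $Z$ contains the disjoint subvarieties $Q_i\times^{H_i}\Gamma_Y=C_i\times\Gamma_Y$. On each of them $T$ acts through the first factor, and the map to $X$ is given by $\pi_i$. They are flagged. Indeed, the normal bundle of $\Gamma_Y$ in $\widetilde N_i'$ is the sum of its $H_i$-weight subbundles, and every vector bundle on a smooth curve has a complete flag.

\smallskip\noindent\emph{Step 5: correcting the class.}
By \eqref{error}, we can write $m(Z)-M^*=\sum_i\sum_{Y\in\mathcal Y_i}q\,r_Y\,m(Y)$ with $r_Y\in\cP_{d-\dim Y-2}$. The subvarieties $Y\times\Gamma_Y$ of $Z$ are flagged and pairwise disjoint, and they lie over $X\setminus X^g$. Apply Lemma~\ref{correct} to each of them, with $r=-r_Y$. The resulting resolution has $m=M^*$.
\end{proof}

\begin{rem}
The resolution depends on many choices, and we do not claim that its class in a finer theory, such as algebraic cobordism, is independent of them. The argument is also specific to $G/B$, because of the count in Lemma~\ref{curves}. For a Schubert variety in $G/P$ it gives a resolution of the preimage in $G/B$, which need not descend to $G/P$.
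\end{rem}

\end{document}
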